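\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{The smooth varieties associated to Togliatti systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the smooth polarized varieties associated to non-trivial Togliatti systems of arbitrary forms of large degree $d$ in $n+1$ variables. If $d>(n+1)^2$, such a variety is the blow-up of $\PP^n$ along a smooth subvariety $Y$. If it satisfies exactly one Laplace equation of order $d-1$, then $d\ge n+3$ suffices and $Y$ has at most one apparent double point. In both statements every such $Y$ of codimension at least two occurs for all $d\gg0$. For minimal monomial systems we determine the smooth varieties for every $n\ge2$ and $d\ge4$. Apart from one trivial system they are indexed by partitions of $n+1$, and we find exactly which partitions occur. Finally, we compute the maximal number of generators of a minimal smooth monomial system for $d\ge6$, and the logarithmic asymptotics of the number of these systems.
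\end{abstract}

\thanks{{\it Key words and phrases.} Togliatti system, Laplace equation, weak Lefschetz property, blow-up, apparent double point, toric variety.
\\ {\it 2020 Mathematics Subject Classification.} 13E10, 14E05, 14M25, 14N05, 53A20.}

\maketitle

\tableofcontents

\section{Introduction}

A projective variety satisfies a Laplace equation of order $s$ when its general $s$-th osculating space is smaller than expected. The question of which smooth varieties behave in this way goes back to Togliatti \cite{T}, who studied surfaces parametrized by plane cubics. Mezzetti, Mir\'o-Roig and Ottaviani \cite{MMO} related it to the weak Lefschetz property. An artinian ideal $I\subset k[x_0,\dots,x_n]$, generated by at most $\binom{n+d-1}{n-1}$ forms of degree $d$, fails that property in degree $d-1$ exactly when the projection $X$ of the Veronese variety from $I_d$ satisfies a Laplace equation of order $d-1$. These ideals are the Togliatti systems.

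The known classifications concern monomial ideals. For cubics, the minimal monomial systems with $X$ smooth correspond to partitions of $n+1$. This was conjectured in \cite{MMO}, correcting a conjecture of Ilardi \cite{I}, and proved by Micha{\l}ek and Mir\'o-Roig \cite{MRM}. For $d\ge4$, Mezzetti and Mir\'o-Roig \cite{MM} regarded a complete classification as out of reach. They proved that a minimal monomial system has at least $2n+1$ generators and studied the systems near this bound. Their work was continued in \cite{MS} and \cite{AAM}, again for a small number of generators.

In this paper we classify the polarized varieties $(X,\cO_X(1))$, with no condition on the number of generators and, in large degree, for arbitrary forms. Recall that a system is trivial if it contains $x_0F,\dots,x_nF$ for some form $F\neq0$ of degree $d-1$. We prove that for a non-trivial smooth Togliatti system of degree $d>(n+1)^2$ one has
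$$(X,\cO_X(1))\cong(\Bl_Y\PP^n,\ dH-E)$$
with $Y$ smooth. If there is only one Laplace equation of order $d-1$, as happens for minimal systems, this holds for $d\ge n+3$, and a general point of $\PP^n$ lies on at most one secant line of $Y$. There is no other restriction on $Y$, apart from its codimension. Thus the varieties with one apparent double point \cite{CMR} appear in Togliatti's problem. For minimal monomial systems we give the answer in every degree $d\ge4$. It turns out that the partitions of \cite{MMO} and \cite{MRM} govern all degrees. The growth in complexity observed in \cite{MM} comes from the number of different projections of one variety, and we measure this number.

Some questions remain open. We do not classify the varieties of non-monomial systems that are trivial or have degree below the stated bounds. In the existence statement for a general $Y$, the degree must be large in terms of $Y$.

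\vskip 2mm
The paper is organized as follows. Section \ref{background} contains the definitions and a birationality lemma. In Section \ref{arbitrary} we treat arbitrary forms: Theorem \ref{main1} describes $X$, and Theorem \ref{main2} is its converse. In Section \ref{monomial} we characterize the smooth systems among the minimal monomial ones (Theorem \ref{main3}) and list their varieties (Theorem \ref{main4}). In Section \ref{number} we compute the maximal number of generators for $d\ge6$ (Theorem \ref{max}) and count the systems (Theorem \ref{count}).

\vskip 2mm\noindent{\bf Notation.}
The field $k$ is algebraically closed of characteristic zero. We always assume $n\ge2$ and $d\ge4$. We put $R=k[x_0,\dots,x_n]$, $V=R_1$ and
$$\beta=\binom{n+d-1}{n-1}.$$
The points of $\PP^n$ are the lines in $V$, and we use the same letter for a point and for a linear form representing it. On a blow-up $\Bl_Y\PP^n$, the pull-back of a hyperplane is $H$ and the exceptional divisor is $E$. A smooth subvariety $Y$ may be empty or have components of different dimensions.

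\section{Background and preparatory results}\label{background}

\noindent{\bf A. Togliatti systems.}
Let $D=k[t_0,\dots,t_n]$ be the ring of polynomial functions on $V$, on which $x_i$ acts as $\partial/\partial t_i$. Let $I\subset R$ be an ideal generated by $\mu(I)$ linearly independent forms of degree $d$, and let $W=I_d^\perp\subset D_d$ be its apolar system. Then $W^*=(R/I)_d$, and the rational map defined by $W$ is
$$\varphi:\PP^n\dashrightarrow\PP((R/I)_d),\qquad q\mapsto[q^d].$$
We denote by $X$ the closure of its image and by $Y$ its base scheme. For a general $\ell\in V$ we set
$$\delta(I)=\dim\,(I_d\cap\ell R_{d-1}).$$
This is the dimension of the kernel of $\times\ell:(R/I)_{d-1}\to(R/I)_d$. As functionals on $D_d$, the elements of $\ell R_{d-1}$ are the derivatives of order at most $d-1$ at the point $\ell$. Hence, when $\dim X=n$, the number $\delta(I)$ counts the independent Laplace equations of order $d-1$ of $X$; see \cite[Theorem 3.2]{MMO}.

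\begin{defn}[\cite{MMO}, \cite{MM}]
The ideal $I$ is a \emph{Togliatti system} if it is artinian, $\mu(I)\le\beta$ and $\delta(I)\ge1$. It is \emph{smooth} if $X$ is smooth. It is \emph{trivial} if $VF\subset I$ for some non-zero $F\in R_{d-1}$. A monomial Togliatti system is \emph{minimal} if no proper subset of its monomial generators generates a Togliatti system.
\end{defn}

Triviality means that $W$ is annihilated by an operator of order $d-1$ with constant coefficients. The condition $\mu(I)\le\beta$ is equivalent to
\begin{equation}\label{dimW}
\dim W\ge\dim D_{d-1}=\binom{n+d-1}{n}.
\end{equation}

\begin{rem}\label{first}
Let $I$ be a Togliatti system.

(i) The scheme $Y$ has codimension at least $2$. Otherwise (\ref{dimW}) gives $W=gD_{d-1}$ with $g$ linear. Then $g^d\in W$, so the forms of $I$ have a common zero.

(ii) If $I_d$ has no proper subspace generating a Togliatti system, then $\delta(I)=1$. Indeed, $I$ stays artinian modulo $\ell$, so $\mu(I)-\delta(I)\ge n$. If $\delta(I)\ge2$, a general hyperplane of $I_d$ therefore generates an artinian ideal, and this ideal has $\delta\ge1$.
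\end{rem}

\begin{lem}\label{birational}
Let $I$ be a Togliatti system. If $d>4(n-1)$ or $\delta(I)\le d-3$, then $\varphi$ is birational onto $X$.
\end{lem}

\begin{proof}
Suppose it is not. By generic smoothness, for a general $p\in\PP^n$ there is $q\ne p$ such that $\varphi(p)=\varphi(q)$ is a smooth point of $X$ and $\varphi:\PP^n\dashrightarrow X$ is a smooth morphism near $p$ and $q$. Every form of $W$ then has the same order of vanishing at $p$ and at $q$.

Choose coordinates with $p=x_0$ and $q=x_1$. Let $W'\subset W$ consist of the forms of order at least $d-1$ at $p$. It is cut out by the coefficients of the $\binom{n+d-2}{n}$ monomials $t^\alpha$ with $\alpha_0\ge2$. Its elements involve only monomials with $\alpha_0\le1$ and $\alpha_1\le1$, and there are at most $4\binom{n+d-2}{n-2}$ of these. By (\ref{dimW}),
$$4\binom{n+d-2}{n-2}\ge\dim W'\ge\binom{n+d-2}{n-1}=\frac{d}{n-1}\binom{n+d-2}{n-2},$$
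so $d\le4(n-1)$. Moreover, the coefficient of each $t^\alpha$ with $\alpha_0=1$ and $\alpha_1\ge2$ vanishes on $W'$. On $W$ it is therefore a combination of coefficients with $\alpha_0\ge2$. These are independent relations among the derivatives of order at most $d-1$ at $p$, so $\delta(I)\ge\binom{n+d-4}{n-1}\ge d-2$.
\end{proof}

\vskip 2mm\noindent{\bf B. Monomial ideals.}
Let $I$ be monomial and artinian. By the torus action, $\delta(I)$ can be computed with $\ell=x_0+\dots+x_n$. A \emph{relation} will be a form of degree $d$ divisible by this $\ell$. We write $\supp f$ for the set of monomials of a form $f$. The pure powers $x_i^d$ are linearly independent modulo $\ell$. If $\delta(I)\ge2$, any given generator can be eliminated from a relation. It follows that a monomial Togliatti system is minimal if and only if it contains a unique relation up to scalars, and this relation involves every generator that is not a pure power.

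Let $A\subset\ZZ^{n+1}$ be the set of exponents of the monomials of degree $d$ outside $I$. We use the following standard facts \cite[Chapter 5]{GKZ}. The map $\varphi$ is birational onto $X$ if and only if the differences of elements of $A$ generate the lattice $\Lambda=\{\alpha\in\ZZ^{n+1}\mid\sum\alpha_i=0\}$. The variety $X$ is covered by the spectra of the algebras of the semigroups generated by $A-v$, where $v$ runs over the vertices of the convex hull $P$ of $A$. In the birational case, $X$ is smooth if and only if each of these semigroups is generated by a basis of $\Lambda$. Then $X$ is the toric variety of $P$.

\begin{rem}
The discussion after \cite[Proposition 3.6]{MM} also asks that $A$ contain all lattice points on the edges of $P$. This is not necessary for smoothness, as the curve $(a^4:a^3b:ab^3:b^4)$ shows. We follow the definition, and call a system smooth whenever $X$ is.
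\end{rem}

\section{Smooth Togliatti systems of arbitrary forms}\label{arbitrary}

Let $\Gamma\subset\PP^n\times X$ be the closure of the graph of $\varphi$, so that $\Gamma=\Bl_Y\PP^n$. We first show that, when $X$ is smooth, a curve contracted by $\Gamma\to X$ produces many Laplace equations.

\begin{prop}\label{finite}
Assume that $X$ is smooth of dimension $n$ and that $\Gamma\to X$ is not finite. Then $\delta(I)\ge d-n-1$. If moreover $d>(n+1)^2$, then $VF\subset I$ for some non-zero $F\in R_{d-1}$.
\end{prop}

\begin{proof}
For $x\in X$ let $T_x\subset(R/I)_d$ be the affine tangent space, of dimension $n+1$. Differentiating $q\mapsto q^d$, we see that
\begin{equation}\label{tangent}
[vq^{d-1}]\in T_x\quad\text{for all }v\in V
\end{equation}
whenever $q\notin Y$ and $x=\varphi(q)$. Since $X$ is smooth, the $T_x$ form a vector subbundle of $X\times(R/I)_d$. Thus (\ref{tangent}) is a closed condition on $(q,x)$, and it holds on all of $\Gamma$, including the points over $Y$.

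Let $C\times\{x\}\subset\Gamma$ be a curve in a fibre, and put $U=\langle q^{d-1}\mid q\in C\rangle\subset R_{d-1}$. The $(d-1)$-th powers of $d$ distinct points are linearly independent, so $\dim U\ge d$. By (\ref{tangent}), multiplication by any $\ell\in V$ maps $U$ to $T_x$. Its kernel has dimension at least $d-n-1$. If $d>(n+1)^2$, the map $U\to\Hom(V,T_x)$ given by multiplication has a non-zero element $F$ in its kernel.
\end{proof}

A smooth blow-up may have a singular centre. The next lemma excludes this when the centre lies on a smooth hypersurface. It is an elementary computation with the extended Rees algebra and is probably known; compare \cite{OV}.

\begin{lem}\label{centre}
Let $Y\subsetneq\PP^n$ be a closed subscheme with $\Bl_Y\PP^n$ smooth. If the ideal of $Y$ at a point $q\in Y$ contains an element of order one, then $Y$ is smooth at $q$.
\end{lem}

\begin{proof}
Call this element $y$, and write $\widehat\cO_{\PP^n,q}=S[[y]]$, where $(S,\mathfrak n)$ is a power series ring in $n-1$ variables. The ideal of $Y$ becomes $(y,J)$ for an ideal $J\subset\mathfrak n$. One chart of the blow-up of $(y,J)$ in $S[y]$ is the spectrum of the graded ring
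$$S[y,Jy^{-1}]=\bigoplus_{i>0}J^iy^{-i}\ \oplus\ \bigoplus_{i\ge0}Sy^i.$$
For its maximal ideal $\mathfrak M=(Jy^{-1},\mathfrak n,y)$ we find, degree by degree,
$$\mathfrak M/\mathfrak M^2\cong J/\mathfrak nJ\ \oplus\ \mathfrak n/(\mathfrak n^2+J)\ \oplus\ k.$$
The maps $\cO_{\PP^n,q}\to S[[y]]\leftarrow S[y]$ are flat and identify all infinitesimal neighbourhoods of the origin. Since blowing up commutes with flat base change, $\mathfrak M/\mathfrak M^2$ is the cotangent space of $\Bl_Y\PP^n$ at a closed point. Hence
$$n=\dim_k J/\mathfrak nJ+\operatorname{embdim}S/J+1\ \ge\ \operatorname{ht}J+\dim S/J+1=n.$$
Equality forces $S/J=\widehat\cO_{Y,q}$ to be regular.
\end{proof}

For a smooth $Y\subset\PP^n$ of codimension at least $2$, let $\nu(Y)\in\{0,1,\dots,\infty\}$ be the number of subschemes $Z\subset Y$ of length two whose line passes through a general point. This is the number of \emph{apparent double points} of $Y$. It is zero exactly when the secant variety of $Y$ is not all of $\PP^n$.

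\begin{lem}\label{secant}
Let $Y$ be smooth of codimension at least $2$, and let $I$ be generated in degree $d$ with $q^d\in I$ for all $q\in Y$. Then $\delta(I)\ge\min\{\nu(Y),2\}$.
\end{lem}

\begin{proof}
For $Z\subset Y$ let $L_Z\subset I_d$ be the linear span of its Veronese image. Suppose that $Z$ has length two and that its line passes through the general point $\ell$. Then $L_Z$ contains a non-zero multiple of $\ell$. Indeed, if $Z=\{p,q\}$, scale so that $\ell=p-q$ and take $p^d-q^d$. If $Z$ is supported at $p$, take $p^{d-1}\ell$.

Let $Z'\ne Z$ be a second such scheme. The scheme $Z\cup Z'$ has length at most $4$, so it imposes independent conditions in degree $d$. Thus $L_Z\cap L_{Z'}$ is zero or is spanned by $p^d$ for some $p\in Y$. Since $\ell\notin Y$, the two multiples of $\ell$ are independent.
\end{proof}

\begin{thm}\label{main1}
Let $I\subset R$ be a non-trivial smooth Togliatti system of forms of degree $d$. Assume that
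$$d>(n+1)^2\qquad\text{or}\qquad d\ge n+2+\delta(I).$$
Then the base scheme $Y$ is smooth of codimension at least $2$, and $\varphi$ induces an isomorphism
$$(\Bl_Y\PP^n,\ dH-E)\cong(X,\cO_X(1)).$$
In particular this holds if $\delta(I)=1$ and $d\ge n+3$, and in that case $\nu(Y)\le1$.
\end{thm}

\begin{proof}
The first hypothesis gives $d>4(n-1)$, and the second gives $\delta(I)\le d-4$. So $\varphi$ is birational by Lemma \ref{birational}. Under either hypothesis $\Gamma\to X$ is finite by Proposition \ref{finite}. As $X$ is normal, this morphism is an isomorphism, and it pulls $\cO_X(1)$ back to $dH-E$.

Let $q\in Y$. Since $I$ is non-trivial, $Vq^{d-1}\not\subset I$. This says that some form of $W$ has non-zero differential at $q$. By Lemma \ref{centre}, $Y$ is smooth at $q$. The remaining assertions follow from Remark \ref{first}(i) and Lemma \ref{secant}.
\end{proof}

We turn to the converse. When $\nu(Y)\ge1$ we use ideals generated by powers of linear forms. The link between such ideals and cones with a general vertex is due to \cite{DIV} and \cite{HMNT}.

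\begin{thm}\label{main2}
Let $Y\subset\PP^n$ be smooth of codimension at least $2$. For every $d\gg0$ there is a non-trivial smooth Togliatti system $I$ of degree $d$ with base scheme $Y$ and with $(X,\cO_X(1))\cong(\Bl_Y\PP^n,dH-E)$. It can be chosen with $\delta(I)=1$ if and only if $\nu(Y)\le1$.
\end{thm}

\begin{proof}
The condition $\nu(Y)\le1$ is necessary by Lemma \ref{secant}. Let $\mathfrak a\subset D$ be the ideal of $Y$, and put $L=\mathfrak a_d^\perp=\langle q^d\mid q\in Y\rangle$. Its dimension is the value $h_Y(d)=O(d^{n-2})$ of the Hilbert function, whereas $\beta$ has order $d^{n-1}$. So the ideals constructed below satisfy $\mu(I)\le\beta$. For $d\gg0$ the system $\mathfrak a_d$ embeds $\Bl_Y\PP^n$ as a variety $X_0\subset\PP(R_d/L)$.

Fix a general $\ell$. Let $\pi:Y\to Y'\subset\PP^{n-1}$ be the projection from $\ell$, with $Y'$ reduced. The image of $L$ in $\bar R=R/(\ell)$ is spanned by the $d$-th powers of the points of $Y'$. Therefore, for $d\gg0$,
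\begin{equation}\label{defect}
\dim(L\cap\ell R_{d-1})=h_Y(d)-h_{Y'}(d)=h^0\big((\pi_*\cO_Y/\cO_{Y'})(d)\big).
\end{equation}

\noindent\underline{Case 1.} Assume $\nu(Y)\ge1$, and let $I$ be generated by $L$, so that $X=X_0$. Since $Y$ spans $\PP^n$, the ideal is artinian, and $\delta(I)\ge1$ by Lemma \ref{secant}.

To see that $I$ is non-trivial, we show that the first derivatives of the elements of $\mathfrak a_d$ span $D_{d-1}$. Their span contains $\mathfrak a_{d-1}$, because $\sum_i\partial_i(t_ig)=(n+d)g$ for $g\in\mathfrak a_{d-1}$. It then contains $h\,\partial_ig=\partial_i(hg)-g\,\partial_ih$ for every generator $g$ of $\mathfrak a$ and every $h$ of degree $d-\deg g$. As $Y$ is smooth, the generators and their derivatives have no common zero. So they generate $D_{d-1}$ for $d\gg0$.

Suppose now that $\nu(Y)=1$. The pairs $(Z,\ell)$ with $\ell$ on the line of $Z$ form a $\PP^1$-bundle over the smooth scheme $\operatorname{Hilb}^2Y$, in which the reduced $Z$ are dense. Exactly one component of this bundle dominates $\PP^n$, and it does so birationally. Hence the unique $Z$ over our general $\ell$ is a reduced pair $\{p,q\}$ with $\dim_pY+\dim_qY=n-1$. By Terracini's lemma, $V$ is the direct sum of the affine tangent spaces of $Y$ at $p$ and $q$. Thus $\pi$ is an immersion that identifies only $p$ and $q$, and the two branches of $Y'$ meet in a reduced point. So (\ref{defect}) equals $1$, and $\delta(I)=1$ by semicontinuity.

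\vskip 1mm
\noindent\underline{Case 2.} Assume $\nu(Y)=0$. Then $\pi$ is an isomorphism, and $L$ injects in $\bar R_d$ by (\ref{defect}). Put
$$Q=\langle x_0^2\rangle+k[x_1,\dots,x_n]_2.$$
Write $\ell=\ell_0+\ell_1$, where $\ell_0$ is the term in $x_0$. The map $Q\to\bar R_2$ is onto, with kernel spanned by $\ell_0^2-\ell_1^2$. For general $F\in R_{d-2}$ and $G_1,\dots,G_n\in R_d$ set
$$M=FQ+\langle G_1,\dots,G_n\rangle,\qquad I_d=L+M.$$
The ideal $I$ is artinian, because $Fx_0^2,G_1,\dots,G_n$ have no common zero.

Let $\Sigma\subset R_d$ be the preimage of the affine cone over the secant variety of $X_0$. Its dimension is at most $\dim L+2n+2=O(d^{n-2})$. Multiplication by a non-zero quadric is injective. So the $F$ for which $FQ\cap\Sigma\ne0$ form a set of dimension $O(d^{n-2})$. The same holds for the $\bar F\in\bar R_{d-2}$ with $\bar F\bar R_2\cap\bar L\ne0$. Since $\dim\bar R_{d-2}$ has order $d^{n-1}$, a general $F$ avoids both conditions. Adding the general $G_i$ one at a time, we obtain
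$$M\cap\Sigma=0,\qquad I_d\cap\ell R_{d-1}=\langle F(\ell_0^2-\ell_1^2)\rangle.$$
By the first equality, the projection from $M$ maps $X_0$ isomorphically onto $X$, and the base scheme is still $Y$. The form $F(\ell_0^2-\ell_1^2)$ lies in $I$ for every $\ell$, so the second equality gives $\delta(I)=1$. The general kernel of $\times\ell$ is spanned by $F(\ell_0-\ell_1)$. It varies with $\ell$, so $I$ is non-trivial.
\end{proof}

In low dimension the list is explicit.

\begin{cor}
Let $I$ be a non-trivial smooth Togliatti system with $\delta(I)=1$.
\begin{itemize}
\item[(i)] If $n=2$ and $d\ge5$, then $X$ is the blow-up of $\PP^2$ at a finite set of distinct points.
\item[(ii)] If $n=3$ and $d\ge6$, then $X$ is the blow-up of $\PP^3$ along the disjoint union of a finite set and at most one of the following: a smooth plane curve, a pair of skew lines, a twisted cubic.
\end{itemize}
Each of these varieties occurs for all $d\gg0$.
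\end{cor}

\begin{proof}
Isolated points of $Y$ do not contribute to $\nu(Y)$. Two disjoint curves in $\PP^3$ of degrees $a$ and $b$ contribute $ab$. A connected curve of degree $a$ and genus $g$ contributes $\binom{a-1}{2}-g$. By Castelnuovo's bound, this is at most $1$ only for plane curves and twisted cubics.
\end{proof}

\begin{ex}
Without a condition on $\delta(I)$, the bound on $d$ in Theorem \ref{main1} must depend on $n$. Let $d$ be even and $n+1=2m$. Let $I$ be generated by the monomials of degree $d$ that have even degree in $x_0,\dots,x_{m-1}$. It contains the relation
$$(x_0+\dots+x_{m-1})^d-(x_m+\dots+x_n)^d.$$
For $m\gg d$ about half of the monomials lie outside $I$, so (\ref{dimW}) holds. Every monomial of degree $d-1$ has a multiple of degree $d$ outside $I$, so $I$ is a non-trivial Togliatti system. The variety $X$ is a $\PP^1$-bundle over $\PP^{m-1}\times\PP^{m-1}$, and $\varphi$ has degree $2$.
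\end{ex}

\section{Minimal smooth monomial Togliatti systems}\label{monomial}

From now on $I$ is monomial and $\ell=x_0+\dots+x_n$. A partition $\Pi=\{B_1,\dots,B_s\}$ of $\{0,\dots,n\}$ is \emph{admissible} if every block has at most $n-1$ elements. We denote by $Y_\Pi$ the disjoint union of the coordinate subspaces of $\PP^n$ spanned by the blocks. A monomial of degree $d$ is a \emph{block monomial} if its variables lie in a single block. The \emph{corner monomials} of $\Pi$ are
$$x_i^{d-1}x_j,\qquad x_i^{d-2}x_j^2,\qquad x_i^{d-2}x_{i'}x_j,$$
where $i\ne i'$ lie in one block and $j$ lies outside the block of $i$.

As in \cite{MRM}, we read the partition off the monomials $x_i^{d-1}x_j$. In place of the graph-theoretic analysis used there for cubics, we use an estimate that holds precisely for $d\ge4$.

\begin{thm}\label{main3}
Let $I$ be a minimal monomial Togliatti system of degree $d\ge4$. Then $I$ is smooth if and only if one of the following holds.
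\begin{itemize}
\item[(i)] Up to a permutation of the variables, $I=(x_0^d,\dots,x_n^d)+x_0^{d-1}(x_1,\dots,x_n)$.
\item[(ii)] For some admissible partition $\Pi$, the ideal $I$ contains all block monomials and no corner monomial.
\end{itemize}
In case {\rm(i)}, $X$ is the blow-up of $\PP^n$ at the coordinate points, polarized by $dH-2E_0-E_1-\dots-E_n$. In case {\rm(ii)}, $(X,\cO_X(1))\cong(\Bl_{Y_\Pi}\PP^n,dH-E)$.
\end{thm}

\begin{proof}
In case (i), $A$ consists of all lattice points of the smooth polytope cut out of the simplex by $\alpha_0\le d-2$ and $\alpha_i\le d-1$ for $i\ge1$. This gives the stated variety, as already noted in \cite{MM}.

In case (ii), $A$ lies in the polytope $P_\Pi$ cut out by $\sum_{i\in B}\alpha_i\le d-1$ for $B\in\Pi$. Let $e_0,\dots,e_n$ be the standard basis. For $i\in B$ and $j\notin B$, the point $v=(d-1)e_i+e_j$ is a vertex of $P_\Pi$, with edge directions
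\begin{equation}\label{edges}
e_l-e_i\ \ (l\in B,\ l\ne i),\qquad e_l-e_j\ \ (l\notin B,\ l\ne j),\qquad e_j-e_i.
\end{equation}
These edges end at points of the same form, so there are no other vertices. The vectors (\ref{edges}) are a basis of $\Lambda$, and adding them to $v$ gives exponents of corner monomials. Hence $X$ is the smooth toric variety of $P_\Pi$, which is the stated blow-up.

Conversely, let $I$ be smooth. If $x_i^{d-1}V\subset I$ for some $i$, minimality gives (i). So we may assume that for each $l$ the set $A$ contains a point
$$p_l=(d-1)e_l+e_{\sigma(l)},\qquad\sigma(l)\ne l.$$
Since $\delta(I)=1\le d-3$, the map $\varphi$ is birational by Lemma \ref{birational}. Put $j=\sigma(0)$. The point $p_0$ is a vertex of $P$, because $de_0\notin A$. Let $\mathcal C$ be the monoid of integer-valued affine functions on $p_0+\Lambda$ that vanish at $p_0$ and are non-negative on $A$. By smoothness, $\mathcal C$ is generated by a basis of the dual lattice of $\Lambda$, and the dual basis lies in $A-p_0$.

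\vskip 1mm
\noindent\underline{Claim.} For $i\ne0,j$ the coordinate function $\alpha_i$ is indecomposable in $\mathcal C$.

Suppose that $\phi$ and $\alpha_i-\phi$ lie in $\mathcal C$, with $\phi\ne0$. Write $\phi=\sum w_l\alpha_l-c$ with $w_l\in\ZZ$, and put $\omega=\max w_l-\min w_l\ge1$. Since $0\le\phi\le\alpha_i$ on $A$, we have $\phi(p_l)\le1$ for $l\ne i$, and $\phi(p_i)\le d-1$. If $w_l$ is maximal and $w_{l'}$ is minimal, then
$$\phi(p_l)\ge\phi(p_l)-\phi(p_{l'})\ge(d-1)\omega-\omega=(d-2)\omega\ge2.$$
So $l=i$ is the only index where $w$ is maximal. Also $(d-2)\omega\le d-1$, which forces $\omega=1$ because $d\ge4$. Thus $\phi-\alpha_i$ is constant, and it vanishes at $p_0$. This proves the claim.

\vskip 1mm
The basis of $\mathcal C$ therefore consists of these $n-1$ functions and of one more,
$$\psi=\pm(\alpha_j-1)+\sum_{i\ne0,j}c_i\alpha_i,\qquad c_i\in\ZZ.$$
The function $d-1-\alpha_0=(\alpha_j-1)+\sum_{i\ne0,j}\alpha_i$ belongs to $\mathcal C$. Hence the sign is $+$ and all $c_i\le1$. Then $0\le\psi(p_i)\le(d-1)c_i$ for $i\ne0,j$, so $c_i\in\{0,1\}$. Setting $B(0)=\{0\}\cup\{i\ne0,j\mid c_i=0\}$, we get
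$$\psi=d-1-\sum_{i\in B(0)}\alpha_i.$$
Consequently $I$ contains all monomials of degree $d$ in the variables of $B(0)$. The dual basis is (\ref{edges}) with $i=0$ and $B=B(0)$. In particular $x_0^{d-1}x_l\notin I$ for $l\notin B(0)$. So $B(0)=\{l\mid x_0^{d-1}x_l\in I\}$, and we could have chosen any $j\notin B(0)$ as $\sigma(0)$. The dual basis then shows that $x_0^{d-2}x_j^2$ and $x_0^{d-2}x_lx_j$ are not in $I$, for all $l\in B(0)$ and $j\notin B(0)$.

Define $B(i)$ in the same way for every $i$. If $i'\in B(i)$, then $x_{i'}^{d-1}x_l\in I$ for all $l\in B(i)$, so $B(i)\subset B(i')$. Then $i\in B(i')$, and equality follows by symmetry. Thus the sets $B(i)$ form a partition. It is admissible by Remark \ref{first}(i), and (ii) holds.
\end{proof}

It remains to decide which partitions are compatible with minimality. For a block $B$ we write $y_B=\sum_{i\in B}x_i$, and we abbreviate $y_{B_j}$ to $y_j$. For $d\ge5$ define
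$$p(a,b)=\begin{cases}5(a^3b+a^2b^2+ab^3)&\text{if }d=5,\\[1mm]
d(a^{d-2}b+ab^{d-2})+\frac{d(d-3)}2(a^{d-3}b^2+a^2b^{d-3})&\text{if }d\ge6.\end{cases}$$
The monomials $a^{d-1}b$, $a^{d-2}b^2$, $a^2b^{d-2}$ and $ab^{d-1}$ have the same coefficients in $(a+b)p$ as in $(a+b)^d$. Hence the relation
\begin{equation}\label{G}
G=(y_2+\dots+y_s)^d-(-y_1)^d-\ell\sum_{2\le i<j\le s}p(y_i,y_j),
\end{equation}
seen as a polynomial in $y_1,\dots,y_s$, has no terms $y_i^{d-1}y_j$ or $y_i^{d-2}y_j^2$ with $i\ne j$. It also has no terms $y_1^ay_j^b$ with $j\ge2$ and $a,b>0$. If $s=2$, then $G$ is defined and has these properties for $d=4$ as well.

\begin{thm}\label{main4}
Let $d\ge4$. An admissible partition $\Pi$ occurs in Theorem {\rm\ref{main3}(ii)} for some minimal monomial Togliatti system of degree $d$, except exactly when $d=4$, $n\ne3$ and the block sizes are $(n-1,1,1)$.
\end{thm}

\begin{proof}
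We first explain how $\mu(I)\le\beta$ will be checked. If $\delta(I)=1$, the map $\sum\partial/\partial t_i:W\to D_{d-1}$ has corank one. So (\ref{dimW}) holds as soon as this map is not injective. Suppose that $i\ne i'$ lie in one block and that $j\ne j'$ lie outside it. In Cases 2 and 3 below, $W$ will contain $(t_i-t_{i'})^{d-1}(t_j-t_{j'})$, and this form lies in the kernel.

\vskip 1mm
\noindent\underline{Case 1.} All blocks are singletons and $(n,d)\ne(2,4)$. Take
$$I=(x_0^d,\dots,x_n^d)+x_0^{d-3}x_1x_2(x_0,\dots,x_n),$$
one of the systems of \cite{MM}. It has $2n+2\le\beta$ generators. A relation in $I$ involves none of $x_1^d,\dots,x_n^d$: reduce modulo $x_0$ if $n\ge3$, and modulo $x_0^2$ if $n=2$. Reducing modulo $x_1$, we see that it does not involve $x_0^d$ either. So the only relation is $x_0^{d-3}x_1x_2\ell$.

\vskip 1mm
\noindent\underline{Case 2.} Some block is not a singleton, and $d\ge5$ or $s=2$. Let $f$ be a relation with $\supp f\subset\supp G$, and let $f_j$ be its part in the variables of $B_j$. Setting the variables outside $B_1\cup B_j$ to zero, we find that $y_1+y_j$ divides $f_1+f_j$ for $j\ge2$. Since $f_1$ and $f_j$ involve disjoint sets of variables, there is a constant $c(f)$ with
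$$f_1=-c(f)(-y_1)^d,\qquad f_j=c(f)\,y_j^d\quad(j\ge2).$$
Choose such an $f$ with $c(f)\ne0$ and with minimal support, and let $I$ be generated by $\supp f$. Then $I$ contains all block monomials and no corner monomial. If $\delta(I)\ge2$, then $I$ contains a relation $f'\ne0$ with $c(f')=0$. Subtracting a multiple of $f'$ would shrink the support of $f$. Hence $\delta(I)=1$ and $I$ is minimal.

\vskip 1mm
\noindent\underline{Case 3.} $d=4$ and $s\ge3$. We describe all relations $f=\ell u$ without corner monomials. If $i$ and $j$ lie in different blocks, the coefficients of $x_i^4$ and $x_j^4$ in $f$ are opposite. As $s\ge3$, they all vanish. So $u$ has no monomial in $x_i,x_j$ alone. For $i\ne i'$ in a block and $j$ outside it, the part of $u$ in these three variables is then $x_ix_{i'}(ax_i+a'x_{i'}+a''x_j)$. The absence of $x_i^2x_{i'}x_j$ and $x_ix_{i'}^2x_j$ from $f$ gives $a=a'=-a''$. Therefore
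\begin{equation}\label{quartic}
f=\sum_{B\in\Pi}\ \sum_{\{i,i'\}\subset B}c_{ii'}\,x_ix_{i'}\big(y_B^2-(\ell-y_B)^2\big)+\ell\sum_Tu_Tx^T.
\end{equation}
Here $x^T=\prod_{i\in T}x_i$, and $T$ runs over the triples that lie in one block or meet three blocks. Conversely, every form (\ref{quartic}) is a relation without corner monomials.

If $T$ lies in a block, then $u_T$ is the coefficient of $x^Tx_j$ in $f$, for $j$ outside that block. If $T$ meets three blocks, then $u_T$ is the coefficient of $x^Tx_i$ for each $i\in T$. So if $u_T=0$ for $f$, the same holds for every relation in the ideal $I_f$ generated by $\supp f$ and the pure powers. In each of the following subcases we choose an $f$ that involves all block monomials other than the pure powers, and we show that $\delta(I_f)=1$. Then $I_f$ is the required system.

\begin{itemize}
\item[(3.1)] The block sizes are $(2,1,1)$. Take the only $c_{ii'}$ equal to $1$ and all $u_T=0$.
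\item[(3.2)] At least two blocks, among them $B_1$, are not singletons. Take $c_{ii'}=1$ in $B_1$, $c_{jj'}=-1$ in the other blocks, and all $u_T=0$. The coefficient of $x_ix_{i'}x_jx_{j'}$ in (\ref{quartic}) is $-2(c_{ii'}+c_{jj'})$. For $i,i'\in B_1$ it vanishes for $f$, hence for every relation in $I_f$. This determines the relation up to a scalar.
\item[(3.3)] One block $B$ is not a singleton, and there are at least three singletons $\{a\},\{b\},\{h\}$. Take all $c_{ii'}=1$, $u_{iab}=1$ for $i\in B$, $u_{abh}=-1$, and the other $u_T=0$. The monomials $x_ix_ax_bx_h$ and $x_ix_{i'}x_ax_b$ do not occur in $f$. So every relation in $I_f$ satisfies $u_{iab}=-u_{abh}$ and $2c_{ii'}=u_{iab}+u_{i'ab}$, and is a multiple of $f$.
\end{itemize}

We are left with $d=4$, $\Pi=\{B,\{a\},\{b\}\}$ and $n\ne3$, which we must exclude. If $n=2$, the only form (\ref{quartic}) is $\ell x_0x_1x_2$, so $\mu(I)\ge6>\beta$. Let $n\ge4$, and let $f$ be the relation of a minimal system $I$ with partition $\Pi$. It involves every $x_i^3x_{i'}$ with $i\ne i'$ in $B$, so all $c_{ii'}\ne0$. Hence $x_ix_{i'}x_a^2$ and $x_ix_{i'}x_b^2$ lie in $I$. Put $g=y_B^2-(x_a+x_b)^2$.

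If some $x_ix_{i'}x_ax_b$ lies in $I$, then $I$ contains the relation $x_ix_{i'}g$. Otherwise $u_{iab}+u_{i'ab}=2c_{ii'}\ne0$, so $u_{iab}\ne0$ for some $i\in B$. Then $I$ contains $x_ix_ax_b(x_i,x_a,x_b)$, and with it the relation
$$x_i(y_B-x_i)\,g+2x_ix_ax_b\,\ell.$$
In both cases we have found a relation divisible by $x_i$. Since $|B|\ge3$, it is not proportional to $f$. This contradicts $\delta(I)=1$.
\end{proof}

\section{Number of generators and number of systems}\label{number}

Following \cite{MM}, let $\mathcal T^s(n,d)$ be the set of minimal smooth monomial Togliatti systems of degree $d$ in $R$, and let $\rho^s(n,d)$ be the largest value of $\mu$ on it. Propositions of \cite[Section 4]{MM} show that the bound $\beta$ is attained by smooth systems for $n=2$, and for every $n$ if smoothness is dropped. Theorem \ref{main3} lets us keep smoothness.

\begin{thm}\label{max}
For $n\ge2$ and $d\ge6$ we have $\rho^s(n,d)=\binom{n+d-1}{n-1}$.
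\end{thm}

\begin{proof}
For $n=2$ this is \cite[Proposition 4.1]{MM}. Let $n\ge3$, and take the relation $G$ of (\ref{G}) for the partition into singletons, with $y_1=x_0$. Put $z=x_1+\dots+x_n$. Among the $\beta$ monomials of $z^d$, the $4\binom n2$ corner monomials cancel in $G$. The only other coefficients that change belong to the exponent types $(d-3,3)$, $(d-2,1,1)$ and $(d-3,2,1)$. They become, respectively,
$$\binom d3-\frac{d(d-3)}2\ \ (\text{or }2\text{ if }d=6),\qquad d(d-3),\qquad\kappa=\frac{d(d^2-4d+5)}2,$$
and all of these are positive. The monomials of $G$ that involve $x_0$ are $x_0^d$ and the $4\binom n2$ monomials of $x_0\sum p(x_i,x_j)$. So $G$ has $\beta+1$ terms. Now set
$$f=G-\kappa\,\ell\,x_1x_2x_3^{d-3}.$$
This cancels $x_1^2x_2x_3^{d-3}$ and $x_1x_2^2x_3^{d-3}$, and adds $x_0x_1x_2x_3^{d-3}$. Nothing else cancels, because $d(d-3)<\kappa<d(d-1)(d-2)$. Thus $\supp f$ generates an artinian ideal $I$ with $\beta$ generators and no corner monomial.

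In a relation $f'\in I$ the variable $x_0$ occurs only with exponents $0$, $1$ and $d$. Hence $f'=c\,(z^d-(-x_0)^d)-\ell h$, where $-h\in k[x_1,\dots,x_n]$ is the coefficient of $x_0$. Indeed, for the right $c$ the difference is a multiple of $\ell$ that does not involve $x_0$. The monomials of $h$ are among those of $\sum p(x_i,x_j)$ and $x_1x_2x_3^{d-3}$. If $c=0$, the absence from $f'$ of $x_i^{d-1}x_j$, then of $x_i^{d-2}x_j^2$, and then of $x_1^2x_2x_3^{d-3}$ gives $h=0$. So $\delta(I)=1$, and $I\in\mathcal T^s(n,d)$ by Theorem \ref{main3}.
\end{proof}

For cubics the partition determines the system \cite{MRM}. For $d\ge4$ this is far from true, even for a single variety. Dividing by the $(n+1)!$ permutations of the variables does not affect the following estimate.

\begin{thm}\label{count}
Fix $d\ge4$. As $n\to\infty$,
$$\log|\mathcal T^s(n,d)|\sim\frac{n^{d-1}\log n}{(d-1)!}.$$
The same holds for the number of systems whose partition consists of singletons.
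\end{thm}

\begin{proof}
Put $N=\binom{n+d}{d}$ and $N'=\binom{n+d-1}{d-1}$. A minimal system is determined by its relation. In the $N'$-dimensional space of all relations, this relation spans a line cut out by the vanishing of $N'-1$ of the $N$ coefficients. So there are at most $\binom{N}{N'-1}$ systems. Since $N/N'=(n+d)/d$, this gives the upper bound.

For the lower bound put $e=d-1\ge3$, $m=\lfloor n/\log n\rfloor$ and $\lambda_i=3^{i-1}$. Choose distinct indices
$$b_1,\dots,b_{e-1},\qquad j_1,\dots,j_m,\qquad a_1,a_1',\dots,a_{m-1},a_{m-1}'.$$
Set three more indices aside, and let $K$ be the set of the remaining ones, so that $|K|\sim n$. Put $C=\{b_2,\dots,b_{e-1}\}$. Let $\chi$ be any function from the $e$-subsets of $K$ to $\{1,\dots,m\}$.

We define a squarefree form $u=\sum u_Tx^T$ of degree $e$ by listing its terms. The first is $T_0=C\cup\{b_1,j_1\}$, with $u_{T_0}=1$. The others are given in the table, each with an auxiliary index $\tau(T)\notin T$. The first five rows are listed for $i=1,\dots,m-1$ in turn. The sixth is listed for $h=1,\dots,e-1$ in turn, with all $i\le m$. In the last two rows $K'$ runs over the subsets of $K$ of the indicated size.
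$$\begin{array}{l|c|c}
T&u_T&\tau(T)\\\hline
C\cup\{b_1,a_i\}&-\lambda_i&j_i\\
C\cup\{b_1,a_i'\}&-\lambda_i&j_i\\
C\cup\{a_i,a_i'\}&2\lambda_i&b_1\\
C\cup\{a_i,j_{i+1}\}&-2\lambda_i&a_i'\\
C\cup\{b_1,j_{i+1}\}&\lambda_{i+1}&a_i\\\hline
K'\cup\{b_{h+1},\dots,b_{e-1},j_i\},\quad|K'|=h&(-1)^hh!\,\lambda_i&b_h\\\hline
K',\quad|K'|=e&(-1)^ee!\,\lambda_{\chi(K')}&j_{\chi(K')}
\end{array}$$
In each row, $T$ is the last listed subset of $T\cup\{\tau(T)\}$, and the coefficients of the listed subsets of $T\cup\{\tau(T)\}$ add up to zero. That is, $x^Tx_{\tau(T)}$ does not occur in $\ell u$.

Let $I$ be generated by $\supp(\ell u)$ and the pure powers. Every monomial of $\ell u$ involves at least three variables that were not set aside. Hence $I$ has no corner monomial for the partition into singletons. Restricting to two variables shows that, in any relation $\ell u'\in I$, the coefficients of the pure powers agree up to sign. Restricting to the three variables set aside shows that they vanish. So $\ell u'$ has degree at most $2$ in each variable, and $u'$ is squarefree.

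For $i\in T$, the coefficient of $x^Tx_i$ in $\ell u'$ is $u'_T$, so $\supp u'\subset\supp u$. The absence of the monomials $x^Tx_{\tau(T)}$ now determines all $u'_T$ recursively from $u'_{T_0}$. Thus $\delta(I)=1$. Restricting once more to the three variables set aside, we see that $I_d$ does not span $(R/\ell)_d$. Hence $\mu(I)-1<\beta$, and $I\in\mathcal T^s(n,d)$ by Theorem \ref{main3}.

Different functions $\chi$ give non-proportional relations, hence different ideals. Their number is $m^{\binom{|K|}{e}}$, whose logarithm is asymptotic to $n^e\log n/e!$.
\end{proof}

\end{document}
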